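# Weierstrass division as an inverse function theorem, for henselian, formal and convergent series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moret-Bailly proved the Weierstrass preparation theorem for henselian series in one variable over a henselian pair. He noted the lack of a result, or of a strategy of proof, that also covers formal and convergent series. We give such a result, with necessary and sufficient hypotheses. We then extend it to nonlinear systems in several variables: a "nested" operator is bijective whenever its linearization is bijective on formal series over the residue fields. No noetherian, locality or separation hypothesis is needed.

## 1. Introduction

Rings are commutative with unit, and $R\ne0$. We write $R\{x\}\subset R[[x]]$ for the henselization of $R[x]$ along $(x)$.

### 1.1. Previous results

Let $(R,I)$ be a henselian pair. Let $f=\sum a_it^i\in R\{t\}$, with $a_d\in R^\times$ and $a_0,\dots,a_{d-1}\in I$. Moret-Bailly [MB, Theorem 1.1] proved that $1,\dots,t^{d-1}$ is an $R$-basis of $R\{t\}/(f)$, and deduced division and preparation. The local case is due to Bouthier and Česnavičius [BČ, 3.1.2].

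The analogue for $R[[t]]$ was proved by O'Malley [OM] when $R$ is $I$-adically complete and separated, and by Elliott [El] for complete filtered rings. The rings over which every formal series is a unit times a polynomial are classified in [BMOP]. The convergent case is classical. About these variants, [MB] says that "there does not seem to be, at the moment, a general result covering all the above-mentioned variants, or at least a common strategy of proof". The Weierstrass systems of [DL, CL] take division as an axiom.

In several variables, Hironaka [Hi] proved a division theorem for algebraic series over a field under his box condition; see also [ACH]. Alonso and Lombardi [AL] proved a local Bézout theorem for polynomial complete intersections over henselian local rings.

On the nonlinear side, solutions of fixed-point equations involving divided differences are algebraic over fields of characteristic zero, by Bousquet-Mélou and Jehanne [BJ] and, for systems, Notarantonio and Yurkevich [NY]. Over any field, and also with nested variables, algebraicity follows from Popescu's nested approximation theorem [Po]. That argument starts from a formal solution, which is not directly available over a general henselian pair. Nested approximation also fails for convergent series, by Gabrielov's example (see [CPR]).

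### 1.2. A common preparation theorem

For $d\geq1$ let $P_c=t^d+c_{d-1}t^{d-1}+\dots+c_0$, where the $c_i$ are variables. Give $t$ weight $1$ and $c_i$ weight $d-i$. Euclidean division, carried out weight by weight, writes each element of $R[[x,c,t]]$ uniquely as $qP_c+r$ with $\deg_t r<d$.

**Definition.** A *series system* over $R$ assigns to each finite set of variables $x$ an $R[x]$-subalgebra $R\langle x\rangle\subset R[[x]]$, subject to three conditions.

* **(S1)** If $f\in R\langle x\rangle$, $g_i\in R\langle y\rangle$ and $g_i(0)=0$, then $f(g)\in R\langle y\rangle$.
* **(S2)** If $F\in R\langle x,y\rangle^m$, $F(0,0)=0$ and $\partial_yF(0,0)\in \mathrm{GL}_m(R)$, then the formal solution of $F(x,y(x))=0$, $y(0)=0$, lies in $R\langle x\rangle^m$.
* **(S3)** If $f\in R\langle x,t\rangle$, its quotient and remainder by each $P_c$ lie in $R\langle x,c,t\rangle$.

These conditions involve no ideal of $R$ and no topology on $R$. Call $a\in R$ *small* if $R\langle x\rangle\to R\langle x,t\rangle/(t-a)$ is bijective for every $x$. Let $N$ be the set of small elements.

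Recall that $R$ is *derived $I$-complete* if, for each $a\in I$, the map $(q_k)\mapsto(q_k-aq_{k+1})$ is bijective on $R^{\mathbb N}$ [St, 091N]. This holds if $R$ is $I$-adically complete and separated, but it does not imply separation.

**Theorem A.** *Fix a series system over $R$.*

1. *$N$ is a radical ideal, and $(R,N)$ is a henselian pair.*
2. *For $f=\sum a_it^i\in R\langle t\rangle$ and $d\ge0$, the following are equivalent:*

   *(a) $a_d\in R^\times$ and $a_0,\dots,a_{d-1}\in N$;*

   *(b) for every $x$, the elements $1,\dots,t^{d-1}$ form a basis of $R\langle x,t\rangle/(f)$ over $R\langle x\rangle$.*

   *In that case $f$ is a nonzerodivisor, and $f=vP$ uniquely, with $v\in R\langle t\rangle^\times$ and $P$ monic of degree $d$. The lower coefficients of $P$ lie in the ideal $(a_0,\dots,a_{d-1})$.*
3. *The families in the table are series systems. For the first two, it suffices to check (b) with $x=\emptyset$.*

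| $R$ | $R\langle x\rangle$ | an ideal $I$ lies in $N$ if and only if |
|---|---|---|
| any ring | $R\{x\}$ | $(R,I)$ is henselian |
| any ring | $R[[x]]$ | $R$ is derived $I$-complete |
| convergent series in $z$ over a valued field | convergent series in $z,x$ | $I\subset(z)$ |

This supplies the general result whose absence is noted in [MB]. It also gives a converse for each individual $f$. The elements $1,\dots,t^{d-1}$ form a basis of $R\{t\}/(f)$ *if and only if* $a_d$ is a unit and $R$ is henselian along $(a_0,\dots,a_{d-1})$. The same holds for $R[[t]]$ with "derived complete" in place of "henselian".

### 1.3. The main theorem

Fix a series system and an ideal $I\subset N$. For $0\le j\le n$ put $A_j=R\langle t_1,\dots,t_j\rangle$. For $j\geq 1$ and $u\in A_j$ put $\Delta_ju=(u-u|_{t_j=0})/t_j$. Consider
$$V=\bigoplus_{j=0}^nA_j^{m_j},\qquad W=\bigoplus_{j=0}^nA_j^{m'_j}.$$

A *probe of level $i$* is a map $\lambda:V\to A_i$ of the following kind. Select one component $u\in A_j$ with $j\ge i$, take the coefficient in $u$ of a fixed monomial in $t_{i+1},\dots,t_j$, and apply a fixed power of $\Delta_i$ (the identity if $i=0$).

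A *nested operator* $T:IV\to W$ is given by formulas
$$T(v)_j=\varphi_j\big(t_1,\dots,t_j,\lambda_{j1}(v),\dots,\lambda_{js}(v)\big)\qquad(0\le j\le n),$$
where $\varphi_j\in R\langle t_1,\dots,t_j,z_1,\dots,z_s\rangle^{m'_j}$ and the $\lambda_{jl}$ are probes of level at most $j$. The substitution is defined in §2.

Let $\mathfrak p\supset I$ be a prime with residue field $\kappa$. A bar denotes reduction of coefficients to $\kappa$. The *formal linearization* of $T$ at $\mathfrak p$ is
$$D_{\mathfrak p}T:\bigoplus_j\kappa[[t_1,\dots,t_j]]^{m_j}\to\bigoplus_j\kappa[[t_1,\dots,t_j]]^{m'_j},\qquad v\mapsto\Big(\sum_l\partial_{z_l}\bar\varphi_j\big|_{z=0}\,\lambda_{jl}(v)\Big)_j .$$

**Theorem B.** *Let $T$ be a nested operator with $T(0)\in IW$. Suppose that $D_{\mathfrak p}T$ is bijective for every prime $\mathfrak p\supset I$. Then $T:IV\to IW$ is bijective. If the $\varphi_j$ are linear forms in $z$, then $T:V\to W$ is bijective.*

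Moret-Bailly's division theorem is the case of henselian series with $n=1$ and $T(q,r)=qf+\sum_{i<d}r_it^i$.

The simplest nonlinear case reads as follows. Let $(R,I)$ be henselian and let $\Psi\in R\{t,y\}$. Suppose that $\Psi(t,0)\in IR\{t\}$ and that $f=\partial_y\Psi(t,0)$ is as in §1.1. Then there is exactly one $y\in IR\{t\}$ for which $\Psi(t,y)$ is a polynomial of degree $<d$.

In §6 we extend Hironaka's division theorem, the local Bézout theorem, and the algebraicity statements of [BJ, NY] to every series system, and hence to every henselian pair. In §7 we show that the hypotheses cannot be dropped.

To my knowledge, Theorem B is new in this generality, already for henselian series with $n=1$. So are the uniform statement, the converse and the derived complete case of Theorem A.

Two devices in the proofs are classical. Division by a generic polynomial, followed by the implicit function theorem, goes back to Malgrange, Mather and Artin; it is called virtual division in [ACH]. Correcting an approximate solution by a multiple of the Jacobian is the method of Tougeron and Artin, also used by Drinfeld [Dr].

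## 2. Calculus in a series system

By (S1) we may rename variables, add variables, and set variables equal to zero. Applying (S3) with $d=1$, one variable at a time, gives
$$f(x,y)-f(x,y')=H(x,y,y')\,(y-y'),\qquad H(x,y,y)=\partial_yf,\tag{2.1}$$
where the entries of $H$ lie in $R\langle x,y,y'\rangle$. So the system is stable under partial derivatives, the operators $\Delta_j$, and extraction of coefficients. Moreover
$$R\langle x,y\rangle/(y)^k=R\langle x\rangle[y]/(y)^k .$$
Thus Taylor's formula holds in the system, and $0\in N$.

If $f(0)=1$, applying (S2) to $(1+y)f(x)-1$ shows that $f$ is invertible. Hence a series is a unit exactly when its constant term is.

**Lemma 2.1.**

1. *If $g$ is a tuple in $R\langle y\rangle$ with small constant terms, then $R\langle y\rangle\to R\langle x,y\rangle/(x-g)$ is bijective.*
2. *Let $p$ be a tuple in $R$ such that $R\langle x\rangle\to R\langle x,c\rangle/(c-p)$ is bijective for all $x$. Then every $R$-linear combination of the $p_i$ is small.*
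3. *$N$ is an ideal contained in the Jacobson radical.*

*Proof.* (1) The automorphism $x\mapsto x+g-g(0)$ of $R\langle x,y\rangle$ fixes $R\langle y\rangle$ and takes $x-g$ to $x-g(0)$. Now eliminate the $x_i$ one at a time.

(2) For a linear form $\ell$, the hypothesis and (1) give
$$R\langle x,t\rangle/(t-\ell(p))=R\langle x,t,c\rangle/(c-p,\;t-\ell(c))=R\langle x,c\rangle/(c-p)=R\langle x\rangle .$$

(3) By (1) and (2), $N$ is an ideal. For $a\in N$, the unit $1-t$ maps to $1-a$ in $R\langle t\rangle/(t-a)=R$. ∎

**Substitution.** For $g$ as in (1) and $f\in R\langle x\rangle$, define $f(g)$ to be the unique element of $R\langle y\rangle$ congruent to $f$ modulo $(x-g)$. The map $f\mapsto f(g)$ is an $R$-algebra homomorphism. By (2.1) it is formal substitution when $g(0)=0$.

Substitution is associative. Indeed $f(g)(h)$ and $f(g(h))$ are both the class of $f$ in
$$R\langle x,y,z\rangle/(x-g(y),\,y-h(z))=R\langle z\rangle .$$
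Substituting into (2.1) gives
$$f(g)\equiv f(g')\pmod{(g_i-g'_i)_i}.\tag{2.2}$$
Take $g'=g-g(0)$. We see that if the constant terms of $g$ lie in a prime $\mathfrak p$, then the reduction of $f(g)$ to $\kappa(\mathfrak p)[[y]]$ is the formal composite $\bar f(\bar g)$.

**Lemma 2.2.** *Let $J\subset N$ be an ideal. Let $F\in R\langle y_1,\dots,y_m\rangle^m$, with $F(0)\in J^{\oplus m}$ and $\partial_yF(0)$ invertible. Then $F$ has exactly one zero in $J^{\oplus m}$.*

*Proof.* Put $G=F-F(0)$. By (S2) applied to $G(y)-x$, the formal compositional inverse of $G$ belongs to the system. By (2.2) and associativity, $G$ and its inverse define mutually inverse maps of $J^{\oplus m}$ to itself. So $G$ takes the value $-F(0)$ exactly once there. ∎

**Parameters.** Let $B=R\langle z\rangle$. The rings $B\langle x\rangle:=R\langle z,x\rangle\subset B[[x]]$ form a series system over $B$. Each axiom follows from the same axiom over $R$; in (S2), uniqueness of the formal solution gives $y(z,0)=0$.

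By Lemma 2.1(1), every element of $NB+(z)$ is small for this system. By (2.2), substitution over $B$ agrees with substitution over $R$ leaving $z$ fixed. So any result about series systems may be applied over $B$.

## 3. Proof of Theorem A

The case $d=0$ of part (2) is the description of the units. Assume $d\geq1$.

### 3.1. Division and preparation

The $R\langle c\rangle$-linear map
$$R\langle c,t\rangle\oplus R\langle c\rangle[t]_{<d}\to R\langle c,t\rangle,\qquad(q,r)\mapsto qP_c+r,$$
is injective by formal uniqueness. It is surjective by (S3): take for $x$ a second copy of $c$, and then identify the two copies.

Let $p\in N^{\oplus d}$. Reduce this isomorphism modulo $(c-p)$ and use Lemma 2.1(1). We find that every element of $R\langle t\rangle$ is uniquely of the form $qP_p+r$ with $\deg r<d$. The same holds over each $B=R\langle x\rangle$.

Now let $f$ satisfy (a), and put $J=(a_0,\dots,a_{d-1})$. Write
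$$f=q(c,t)P_c+\sum_{i<d}r_i(c)t^i .$$
Setting $c=0$ gives $r_i(0)=a_i$ and $q(0,0)=a_d$. Differentiating at $c=0$ gives
$$\sum_i\partial_{c_j}r_i(0)\,t^i\equiv-q(0,t)\,t^j\pmod{t^d}.$$
So the Jacobian matrix of $(r_i)$ at $0$ is triangular, with diagonal entries $-a_d$.

By Lemma 2.2 there is $p\in J^{\oplus d}$ with all $r_i(p)=0$. Then $f=q(p,t)P_p$. The factor $q(p,t)$ is a unit, because its constant term is congruent to $a_d$ modulo $J$.

This proves (b), the existence of the factorization, and the fact that $f$ is a nonzerodivisor. Any factorization $f=vP$ gives a division $t^d=v^{-1}f+(t^d-P)$, so the factorization is unique.

### 3.2. Part (1)

If $a^k\in N$, then $R\langle x,t\rangle/(t^k-a^k)=R\langle x\rangle[t]/(t^k-a^k)$ by §3.1. Passing to the quotient by $t-a$ shows that $a\in N$.

An ideal $N$ in the Jacobson radical is henselian if every polynomial $g(X)=X^k(X-1)+\sum_{i\le k}b_iX^i$, with $k\geq1$ and $b_i\in N$, has a root in $1+N$ [St, 09XI]. Lemma 2.2 applied to $g(1+y)$ provides this root.

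### 3.3. The converse

Assume (b), and put $S=R\langle t\rangle/(f)$. Expressing $t^d$ in the basis gives a monic polynomial $P=P_p=bf$ of degree $d$, with $b\in R\langle t\rangle$ and $S=R[t]/(P)$.

Let $\mathfrak m$ be a maximal ideal of $R$, with residue field $\kappa$. Since $t$ lies in the Jacobson radical of $S$, it is nilpotent in the artinian ring $S/\mathfrak mS$. So $\bar P=t^d$, and
$$\kappa[[t]]/(\bar f,t^{d+1})=S/(\mathfrak m,t^{d+1})$$
has dimension $d$. Thus $\bar f$ has order $d$, and $t^d=\bar b\bar f$ gives $\bar b(0)\ne0$.

As $\mathfrak m$ was arbitrary, $a_d$ and $b$ are units. So far we have used (b) only for $x=\emptyset$. From $f=b^{-1}P$ we get $a_i\in(p_0,\dots,p_{d-1})$ for $i<d$. By Lemma 2.1(2), it remains to show that
$$R\langle x\rangle\to D:=R\langle x,c\rangle/(c-p)$$
is bijective.

Let $s=(s_1,\dots,s_d)$, and define the polynomials $e(s)$ by $P_{e(s)}(t)=\prod(t-s_i)$. The algebra $R'=R[s]/(e(s)-p)$ is free of rank $d!$ over $R$. We compute
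$$E=R\langle x,c,s\rangle/(c-p,\;c-e(s))$$
in two ways, as an $R\langle x\rangle[s]$-algebra.

* The defining ideal contains every $P_c(s_i)$. By generic division, the quotient of $R\langle x,c,s\rangle$ by these elements is $R\langle x,c\rangle[s]/(P_c(s_i))_i$. Hence $E=D\otimes_RR'$.
* Eliminating $c$ gives $E=R\langle x,s\rangle/(e(s)-p)$. This ideal contains every $P(s_i)$. Applying (b) to each $s_i$ in turn gives $E=R\langle x\rangle\otimes_RR'$.

Since $R'$ is faithfully flat over $R$, the map $R\langle x\rangle\to D$ is bijective. This proves part (2).

### 3.4. The three systems

**Henselian series.** We use the following standard facts; see [MB, §2] and [St, 09XD, 0EM7].

* The henselization of $(B,J)$ is the filtered colimit of the étale $B$-algebras $B'$ with $B'/JB'=B/J$.
* It depends only on $\sqrt J$, and it commutes with integral base change.
* For $J\subset J'$, the pair $(B,J')$ is henselian if and only if $(B,J)$ and $(B/J,J'/J)$ are.

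For (S1), the map $R[x]\to R\{y\}$, $x\mapsto g$, extends to $R\{x\}$ by the universal property. The extension sends $(x)$ into $(y)$, so it is formal substitution.

For (S2), the tuple $F$ comes from an étale $R[x,y]$-algebra $B$ with $B/(x,y)=R$. The algebra $B'=(B/(F))[1/\det\partial_yF]$ is étale over $R[x]$. Its augmentation $B'\to R$ lifts to an $R[x]$-algebra map $B'\to R\{x\}$. The images of the $y_i$ form the required solution.

For (S3), the algebra $R[x,c,t]/(P_c)$ is finite over $R[x,c]$, and its ideals $(x,c,t)$ and $(x,c)$ have the same radical. Hence
$$R\{x,c,t\}/(P_c)=R\{x,c\}[t]/(P_c),$$
which gives (S3).

If $(S,J)$ is henselian, so is $(S\{x\},(J,x))$. By the universal property, $S\{x\}$ is then the henselization of $S[x]$ along $(J,x)$. Consequently, if $P$ is monic, $S=R[t]/(P)$, and $(S,tS)$ is henselian, then
$$R\{x,t\}/(P)=S\{x\}=R\{x\}\otimes_RS.\tag{3.1}$$

Taking $P=t-a$ shows that $I\subset N$ whenever $(R,I)$ is henselian. The converse follows from part (1).

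If (b) holds for $x=\emptyset$, the start of §3.3 gives $(f)=(P)$ and $S=R[t]/(P)=R\{t\}/(f)$. The pair $(S,tS)$ is henselian, being a quotient of $(R\{t\},(t))$. So (3.1) gives (b) for all $x$.

**Formal series.** The axioms are trivial. Condition (b) for $x=\emptyset$ implies (b) in general, by working coefficientwise in $x$.

The coefficient of $t^{k+1}$ in $(t-a)\sum q_kt^k$ is $q_k-aq_{k+1}$. So derived completeness at $a$ says that every series is uniquely $(t-a)q+r$ with $r\in R$. By part (2), this is equivalent to $a\in N$.

**Convergent series.** Let $K$ be any ring with a submultiplicative norm. Let $K\langle x\rangle$ consist of the series with $|f_\alpha|\le M^{1+|\alpha|}$ for some $M$.

Axioms (S1) and (S2) follow by Cauchy majorants. For (S2), first rewrite the equation as $y=G(x,y)$, with $G(0)=0$ and $\partial_yG(0)=0$. In both cases, the coefficients of the result are polynomials with nonnegative integer coefficients in those of the data. Replacing each coefficient of the data by its norm reduces the claim to the real analytic case.

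For (S3), write $t^k=q_kP_c+r_k$ in $\mathbb Z[c,t]$. If $\ell_k$ is the coefficient of $t^{d-1}$ in $r_k$, then
$$r_{k+1}=tr_k-\ell_kP_c,\qquad q_{k+1}=tq_k+\ell_k .$$
So the absolute values of all the coefficients of $q_k$ and $r_k$ sum to at most $(d+1)^k$. Also $q_k$ and $r_k$ are homogeneous of weights $k-d$ and $k$.

Let $\mu$ be a monomial in $c,t$. The coefficient of $x^\alpha\mu$ in the quotient or remainder of $f$ is therefore $f_{\alpha,k}$ times an integer of size at most $(d+1)^k$, for a single $k\le d(1+\deg\mu)$. This proves (S3).

If $K$ is a valued field, pass to the local ring $R=K\langle z\rangle$ as in §2. Its maximal ideal $(z)$ consists of small elements, so $N=(z)$. Theorem A is proved. ∎

## 4. Matrix division and nonlinear division

In this section $t$ is one variable. For an $R$-module $Q$ write $Q\langle x\rangle=Q\otimes_RR\langle x\rangle$.

Let $Q$ be finite projective of rank $m$. An $R\langle t\rangle$-linear map $L:R\langle t\rangle^m\to Q\langle t\rangle$ is *normal of order $d$* if there is an isomorphism $\bigwedge^mQ\cong R$ under which $\delta=\det L$ satisfies condition (a) of Theorem A. The adjugate $L^*:Q\langle t\rangle\to R\langle t\rangle^m$ then satisfies $L^*L=\delta$ and $LL^*=\delta$.

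**Lemma 4.1.** *Let $L$ be normal of order $d$.*

1. *$L$ is injective, and its image has an $R$-module complement $C\subset Q\langle t\rangle$. Every such $C$ is finite projective of rank $d$.*
2. *Let $B=R\langle z\rangle$. Let $L':B\langle t\rangle^m\to Q\langle z,t\rangle$ be $B\langle t\rangle$-linear and congruent to $L$ modulo $\mathfrak n=NB+(z)$. Then $L'$ is normal over $B$, and the map*
$$B\langle t\rangle^m\oplus C\langle z\rangle\to Q\langle z,t\rangle,\qquad(y,r)\mapsto L'y+r,$$
*is bijective.*
3. *Let $\mathfrak p$ be a prime containing the coefficients of $1,\dots,t^{d-1}$ in $\delta$, with residue field $\kappa$. Then $C\otimes\kappa$ maps isomorphically onto a complement of $\bar L\,\kappa[[t]]^m$ in $Q\otimes\kappa[[t]]$.*

*Proof.* Let $\pi$ be the $R$-linear map sending a series to its quotient on division by $\delta$, applied componentwise. Then $\pi L^*$ is an $R$-linear left inverse of $L$. So $L$ is injective and a complement $C$ exists.

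The projection onto $C$ kills $\delta Q\langle t\rangle=LL^*Q\langle t\rangle$. Hence $C$ is a direct summand of $Q\langle t\rangle/\delta Q\langle t\rangle\cong Q^d$, and so is finite projective.

For $\mathfrak p$ as in (3), $\delta$ is congruent to $t^d$ times a unit modulo $\mathfrak pR\langle t\rangle$. Therefore both $(\operatorname{coker}L)\otimes\kappa$ and $\operatorname{coker}\bar L$ equal the cokernel of $L$ over $\kappa[t]/(t^d)$. This proves (3).

The dimension of $\operatorname{coker}\bar L$ is $\operatorname{ord}\bar\delta=d$. Every maximal ideal satisfies the hypothesis of (3), so $C$ has rank $d$. This completes (1).

For (2), the ideal $\mathfrak n$ consists of small elements of $B$, so $L'$ is normal. By (1), $L'$ is injective and its cokernel is finite projective over $B$. Modulo $\mathfrak n$, the map $C\otimes B\to\operatorname{coker}L'$ is the isomorphism $C/NC\to(\operatorname{coker}L)\otimes R/N$. Since $\mathfrak n$ lies in the Jacobson radical, the map is an isomorphism. ∎

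**Proposition 4.2.** *Let $J\subset N$ be an ideal, and let $\Psi\in Q\langle t,y_1,\dots,y_m\rangle$. Suppose that $\Psi(t,0)\in JQ\langle t\rangle$ and that $L=\partial_y\Psi(t,0)$ is normal, with complement $C$. Then there is $Y\in JR\langle t\rangle^m$ with $\Psi(t,Y)\in JC$.*

*Proof.* Let $d$ be the order of $L$. Introduce $md$ variables $h$, the coefficients of a generic vector $h(t)$ of $m$ polynomials of degree $<d$. Put
$$L_h=\partial_y\Psi(t,h(t)),\qquad\delta_h=\det L_h .$$
By Lemma 4.1(2), and by division by $\delta_h$ over $R\langle h\rangle$, the map
$$R\langle h,t\rangle^m\oplus\big(R\langle h\rangle[t]_{<d}\big)^m\oplus C\langle h\rangle\to Q\langle h,t\rangle,\qquad(e,G,r)\mapsto L_h(\delta_he+G)+r,$$
is an $R\langle h\rangle$-linear bijection. Let $(e,G,r)$ be the preimage of $\Psi(t,h(t))$.

Put $\mathfrak a=JR\langle h\rangle+(h)^2$. Taylor's formula gives $\Psi(t,h(t))\equiv L_h\,h(t)$ modulo $\mathfrak a$. By linearity,
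$$(e,G,r)\equiv(0,h(t),0)\pmod{\mathfrak a}.$$
So the coefficients of $G$ are $md$ series in $h$ whose constant terms lie in $J$, and whose Jacobian matrix at $0$ is the identity modulo $J$. By Lemma 2.2 they have a common zero $\eta\in J^{\oplus md}$. Substituting $h=\eta$ gives
$$\Psi(t,\eta(t))=\delta_\eta L_\eta e_\eta+r_\eta,\qquad e_\eta\in JR\langle t\rangle^m,\quad r_\eta\in JC .$$

Let $w$ be $m$ new variables. By Taylor's formula there is $\Theta\in(w)^2Q\langle t,w\rangle$ with
$$\begin{aligned}\Psi(t,\eta(t)+\delta_\eta w)&=\Psi(t,\eta(t))+\delta_\eta L_\eta w+\delta_\eta^2\Theta\\&=r_\eta+\delta_\eta L_\eta\big(e_\eta+w+L_\eta^*\Theta\big).\end{aligned}$$
Apply Lemma 2.2 over the base $R\langle t\rangle$, with the ideal $JR\langle t\rangle$. It gives a zero $w\in JR\langle t\rangle^m$ of $e_\eta+w+L^*_\eta\Theta$. Take $Y=\eta(t)+\delta_\eta w$. ∎

## 5. Proof of Theorem B

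We eliminate the variables one at a time, starting with $t_n$. The complements in Lemma 4.1 need not be free, so we prove the theorem for more general targets
$$W=\bigoplus_jQ_j\otimes_RA_j,$$
where each $Q_j$ is finite projective of constant rank and $\varphi_j\in Q_j\langle t_1,\dots,t_j,z\rangle$. The source $V$ is as before.

### 5.1. A normal form

Let $n\ge1$. Write $x=(t_1,\dots,t_{n-1})$, $t=t_n$, $m=m_n$ and $Q=Q_n$.

Choose $k$ larger than every exponent of $\Delta_n$ and of $t_n$ occurring in the probes of $T$. Write the top component of $v$ as
$$v_n=u_0+u_1t+\dots+u_{k-1}t^{k-1}+t^ky,\qquad u_i\in A_{n-1}^m,\quad y\in A_n^m .$$
This gives an $R$-linear isomorphism $V\cong A_n^m\oplus V'$, where $V'$ collects the $u_i$ and the lower components of $v$.

For $i<k$ we have $\Delta_n^iv_n=u_i+\dots+u_{k-1}t^{k-1-i}+t^{k-i}y$. Each probe of $T$ of level $<n$ becomes a probe on $V'$. So $T$ takes the form
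$$T(y,v')=\big(\Psi(x,t,y,\lambda(v')),\;T^-(v')\big).\tag{5.1}$$
Here $\Psi\in Q\langle x,t,y,z\rangle$, the tuple $\lambda$ consists of probes on $V'$, and $T^-$ is a nested operator with levels $\le n-1$.

Put $L(x,t)=\partial_y\Psi(x,t,0,0)$ and $M(x,t)=\partial_z\Psi(x,t,0,0)$. The same change of unknowns applies to formal series over $\kappa(\mathfrak p)$, and it gives
$$D_{\mathfrak p}T(y,v')=\big(\bar Ly+\bar M\lambda(v'),\;D_{\mathfrak p}T^-(v')\big).\tag{5.2}$$
Let $\mu$ be the number of summands $A_{n-1}$ of $V'$.

### 5.2. The linear problem over a field

**Lemma 5.1.** *Consider the formal system over a field $\kappa$. Let $T:V\to W$ be a bijective nested operator whose $\varphi_j$ are linear forms in $z$. Then:*

1. *$m_n=\dim Q_n$.*
2. *If $n\ge1$, then $\det L(0,t)$ is nonzero, of order $\mu-\dim Q_{n-1}$.*

*Proof.* For $n=0$, (1) is linear algebra. Let $n\geq1$.

By surjectivity, $Q[[x,t]]$ is the sum of $L\,\kappa[[x,t]]^m$ and the $\kappa[[x]]$-span of the columns of $M$. Setting $x=0$ shows that $L(0,t)$ has finite-dimensional cokernel. So $L(0,t)$ has rank $\dim Q$ over $\kappa((t))$, and $m\ge\dim Q$.

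If $m>\dim Q$, there is $y\ne0$ with $Ly=0$. Then $T(y,0)=0$, contradicting injectivity. This proves (1) for all $n$, and shows that $\det L(0,t)$ has some finite order $d$.

Let $C$ be any complement of the image of $L(0,t)$. It has dimension $d$. By Lemma 4.1(2), $L$ is injective and
$$Q[[x,t]]=L\,\kappa[[x,t]]^m\oplus C[[x]] .$$
Let $\rho$ be the projection onto $C[[x]]$; it is $\kappa[[x]]$-linear. The operator $T$ maps the summand $\{(y,0)\}$ isomorphically onto $\operatorname{im}L\oplus0$. So it induces a bijection on the quotients, namely
$$v'\longmapsto\big(\rho(M)\lambda(v'),\;T^-(v')\big).\tag{5.3}$$
This is a linear nested operator with top level $n-1$ and top coefficient space $C\oplus Q_{n-1}$. Applying (1) to it gives $\mu=d+\dim Q_{n-1}$. ∎

### 5.3. The induction

By (2.2), $T$ maps $IV$ into $IW$. Subtracting an element of $IW$ from $T$ preserves the hypotheses. So it suffices to prove that $T$ has exactly one zero in $IV$. We use induction on $n$.

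If $n=0$, then $T$ is given by an element of $Q_0\langle y_1,\dots,y_{m_0}\rangle$. Its derivative at $0$ is a map $R^{m_0}\to Q_0$ that is bijective modulo every maximal ideal, hence bijective. Lemma 2.2 applies.

Now let $n\ge1$, and use the form (5.1).

**Step 1: $L(0,t)$ is normal.** Apply Lemma 5.1 to each $D_{\mathfrak p}T$. It shows that $Q$ has rank $m$, and that $\det\bar L(0,t)$ has order $d=\mu-\operatorname{rank}Q_{n-1}$. This order is *independent of* $\mathfrak p\supset I$.

Write $\det L(0,t)=\sum\delta_it^i$ with $\delta_i\in\bigwedge^mQ$. Every maximal ideal contains $I$, so $\delta_d$ is a basis of $\bigwedge^mQ$. In this basis, $\delta_0,\dots,\delta_{d-1}$ lie in every prime containing $I$. They therefore lie in $\sqrt I$, which is contained in $N$ by Theorem A(1).

So $L(0,t)$ is normal of order $d$. Fix a complement $C$ of its image.

**Step 2: solving the top equation with parameters.** Let $B=R\langle x,z\rangle$ and $J=IB+(z)$. Since $T(0)\in IW$, we have $\Psi(x,t,0,z)\in JQ\langle x,z,t\rangle$. By Lemma 4.1(2), the map $\partial_y\Psi(x,t,0,z)$ is normal over $B$, with complement $C\otimes B$.

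Proposition 4.2, applied over $B$, gives $Y\in JB\langle t\rangle^m$ and $r\in J\,C\langle x,z\rangle$ with
$$\Psi\big(x,t,Y(x,t,z),z\big)=r(x,z).\tag{5.4}$$
Define
$$T'(v')=\big(r(x,\lambda(v')),\;T^-(v')\big).$$
This is a nested operator on $IV'$ with top level $n-1$ and top coefficient module $C\oplus Q_{n-1}$. It satisfies $T'(0)\equiv0$ modulo $I$.

**Step 3: the zeros of $T$ and $T'$ correspond.** Fix $v'\in IV'$, and put $y^*=Y(x,t,\lambda(v'))\in IA_n^m$. For any $y\in IA_n^m$, formulas (2.1) and (5.4) give
$$\Psi(x,t,y,\lambda(v'))=L'\,(y-y^*)+r(x,\lambda(v')),$$
where $L'$ depends on $y$ and $v'$, and $L'\equiv L(x,t)$ modulo $IA_n$.

Apply Lemma 4.1(2) to $L'$, with parameters $x$. The right side vanishes if and only if $y=y^*$ and $r(x,\lambda(v'))=0$. Thus $(y,v')\mapsto v'$ is a bijection from the zeros of $T$ in $IV$ onto the zeros of $T'$ in $IV'$.

**Step 4: $T'$ satisfies the hypothesis.** Let $\mathfrak p\supset I$ be a prime with residue field $\kappa$. By Lemma 4.1(3), $C\otimes\kappa$ is a complement for $\bar L(0,t)$. Let $\rho$ be the corresponding projection from the proof of Lemma 5.1.

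Reduce (5.4) to $\kappa[[x,t,z]]$. We have $\bar Y(x,t,0)=0$, so differentiating at $z=0$ gives
$$\bar L\,\partial_z\bar Y(x,t,0)+\bar M=\partial_z\bar r(x,0).$$
Hence $\partial_z\bar r(x,0)=\rho(\bar M)$. So $D_{\mathfrak p}T'$ is the operator (5.3) attached to $D_{\mathfrak p}T$, and it is bijective.

By induction $T'$ has exactly one zero in $IV'$. By Step 3, $T$ has exactly one zero in $IV$.

### 5.4. The linear case

Suppose the $\varphi_j$ are linear forms in $z$. Apply what we have proved over $R\langle s\rangle$, where $s$ is a new variable, with the ideal $(I,s)$. The residue fields and the linearizations are unchanged. The operator $T$ commutes with multiplication by $s$ and with extraction of coefficients in $s$.

If $v\in V$ and $T(v)=0$, then $T(sv)=0$. So $sv=0$, and $v=0$.

If $w\in W$, then $sw=T(\tilde v)$ for some $\tilde v$. The coefficient of $s$ in $\tilde v$ is a preimage of $w$ in $V$. Theorem B is proved. ∎

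## 6. Consequences

Fix a series system and an ideal $I\subset N$. For example, $(R,I)$ may be any henselian pair, with $A_j=R\{t_1,\dots,t_j\}$.

**Corollary 6.1 (division by several series).** *Fix a monomial well-order, and a partition of $\mathbb N^n$ into finitely many boxes $\alpha_i+(\mathbb N^{s_i}\times0)$. Let $f_i\in A_n$. Suppose that the coefficient of $t^{\alpha_i}$ in $f_i$ is a unit, and that the coefficients of all smaller monomials lie in $I$. Then every element of $A_n$ is uniquely $\sum q_if_i$ with $q_i\in A_{s_i}$.*

*Proof.* The operator $(q_i)\mapsto\sum q_if_i$ is linear and nested. Over $\kappa(\mathfrak p)$, index the coefficient of $t^\beta$ in $q_i$ by $\alpha_i+\beta$. This indexes the unknowns bijectively by $\mathbb N^n$.

The coefficient of $t^\gamma$ in $\sum q_i\bar f_i$ is a nonzero multiple of the unknown of index $\gamma$, plus a finite linear combination of unknowns of smaller index. By well-founded recursion, the formal linearization is bijective. Apply Theorem B. ∎

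A monomial ideal satisfies Hironaka's box condition if its complement is a finite disjoint union of boxes. The ideal is then also such a union [ACH, Theorem 2.1]. Taking $f_i=t^{\alpha_i}$ on the boxes of the complement gives Hironaka's division theorem, now over any henselian pair.

**Corollary 6.2 (equations with divided differences).** *Let $\Phi:V\to V$ be given by nested formulas in which each $\varphi_j$ is polynomial in $z$, with coefficients in $IA_j$. For every $v_0\in V$, the equation $v=v_0+\Phi(v)$ has exactly one solution in $V$.*

*Proof.* Every solution lies in $v_0+IV$. The operator $u\mapsto u-\Phi(v_0+u)$ is nested, it sends $0$ into $IV$, and its formal linearizations are the identity. Apply Theorem B. ∎

Taking $n=1$, $R=k\{s\}$ and $I=(s)$ gives the algebraicity statements of [BJ, Theorem 3] and [NY, Theorem 1], with an arbitrary ring $k$ in place of a field of characteristic zero.

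The next result is the $n$-variable form of the first assertion of [MB, Theorem 1.1].

**Corollary 6.3 (complete intersections).** *Let $f=(f_1,\dots,f_n)$ be a tuple in $A=A_n$. Suppose that $\kappa(\mathfrak p)[[t_1,\dots,t_n]]/(\bar f)$ has the same finite dimension $d$ for all primes $\mathfrak p\supset I$. Then $A/(f)$ is a finite projective $R$-module of rank $d$.*

*Proof.* By Theorem A(1) we may assume that $I$ is radical. Let $\mathfrak t=(t_1,\dots,t_n)$.

For $k\ge d$, the module $A/(IA+(f)+\mathfrak t^k)$ is finitely presented over the reduced ring $R/I$, and all its fibres have dimension $d$. So it is projective of rank $d$. The surjection from the module for $k=d+1$ to the module for $k=d$ is therefore bijective. This means $\mathfrak t^d\subset IA+(f)+\mathfrak t^{d+1}$, and Nakayama's lemma gives $\mathfrak t^d\subset IA+(f)$.

If $d=0$, it follows that $(f)=A$. Assume $d>0$, and choose $g_i\in(f)$ with $g_i\equiv t_i^d$ modulo $IA$.

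We claim that $E_j=A/(g_{j+1},\dots,g_n)$ is finite free over $A_j$. This is clear for $j=n$. If it holds for some $j\geq1$, multiplication by $g_j$ on $E_j$ has a matrix congruent to $t_j^d\cdot\mathrm{Id}$ modulo $I$. By Lemma 4.1(2), its cokernel $E_{j-1}$ is finite free over $A_{j-1}$. This proves the claim. In particular $E=A/(g)$ is finite free over $R$, and $A/(f)=E/(f)$ is a finitely presented $R$-module.

Write $g=Uf$ with $U$ a square matrix. Multiplication by $\det U$ induces a map $\theta:A/(f)\to E$. Modulo a maximal ideal $\mathfrak m$ of $R$, with residue field $\kappa$, it becomes
$$\det\bar U:\ \kappa[[t_1,\dots,t_n]]/(\bar f)\to\kappa[[t_1,\dots,t_n]]/(\bar g).$$

We use Wiebe's theorem [Wi]: if a system of parameters of $\kappa[[t_1,\dots,t_n]]$ is written as $U'\cdot(t_1,\dots,t_n)^{\mathsf T}$, then $\det U'$ generates the socle of the quotient. Applied to $\bar f$ and $\bar g$, it shows that the displayed map sends a generator of the socle to a generator of the socle. So this map is injective.

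Choose a surjection $R_{\mathfrak m}^d\to(A/(f))_{\mathfrak m}$ lifting a basis of the fibre. Its composite with $\theta$ is a map of finite free $R_{\mathfrak m}$-modules that is injective modulo $\mathfrak m$, hence split injective. So the surjection is an isomorphism. As $\mathfrak m$ was arbitrary, $A/(f)$ is projective of rank $d$. ∎

## 7. The hypotheses cannot be dropped

**The ideal.** For any ideal $I$ and any $a\in I$, the operator $(q,r)\mapsto(t-a)q+r$ has bijective formal linearization at all primes containing $I$. By Theorem A, the linear conclusion of Theorem B therefore holds for henselian series exactly when $(R,I)$ is henselian. It holds for formal series exactly when $R$ is derived $I$-complete.

**The axioms.** Suppose a family satisfies (S1) and admits Weierstrass division by every $f(x,t)$ for which $f(0,t)$ is $t^d$ times a unit of $R[[t]]$. Then (S3) holds as a special case.

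Axiom (S2) also follows. Normalize $\partial_yF(0,0)$ to the identity and divide $y_m$ by $F_m$. The remainder solves $F_m=0$ for $y_m$. Substitute it into the other equations and use induction on $m$.

So, among families closed under substitution, the series systems are exactly those with Weierstrass division. In particular, linear division in one distinguished variable already implies all of Theorem B.

**The nesting.** Theorem B fails if $V$ may also have a summand $R\langle t_2\rangle$. This is shown by the example of Gabber and Kashiwara [Hi; ACH, Example 5.2]. Over $\mathbb Q$, the map
$$(q,a,b)\mapsto q\,(t_1-t_2^2)(t_2-t_1^2)+a(t_1)+t_2\,b(t_2)$$
is bijective on formal series, by the triangularity argument of Corollary 6.1. By symmetry, the remainder of $t_1t_2$ is $r(t_1)+r(t_2)$ for some $r$ with $r(0)=0$. Setting $t_2=t_1^2$ gives $r(t)+r(t^2)=t^3$. Hence $r=\sum_{k\ge0}(-1)^kt^{3\cdot2^k}$, a lacunary series that is not algebraic. So the map is not surjective on henselian series.
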